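# Firm Turnover and Stock Market Bubbles under Balanced Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing theorems on the necessity of bubbles attached to dividend-paying assets require dividends to become negligible relative to the economy. We show that firm entry and exit can make a stock price bubble necessary even though dividends are a constant share of output and the market's price-dividend ratio is bounded. Firm dynamics determine a ceiling, which we call capacity, above which no process of discount rates can keep the ratio of fundamental value to dividends. In an overlapping generations economy with arbitrary aggregate risk and risk aversion, all equilibria are bubbly if and only if the dividend share is below an explicit threshold, and we find the exact minimum size of the bubble. Under Gibrat's law with an exit barrier, capacity is finite exactly when the size-weighted log growth of incumbents is negative. In that case, a Cobb–Douglas innovation model with a small profit share has a balanced growth path but no equilibrium without a bubble.

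## 1 Introduction

New technologies bring new firms. The automobile and the Internet each drew a wave of entrants, most of which disappeared while a few became very large. Entry and shakeout are regular features of young industries (Klepper, 1996), and turnover rises when a general-purpose technology spreads (Jovanovic and Rousseau, 2005). A claim to today's stock market is therefore not a claim to all future profits. Many of those profits will go to firms that do not yet exist.

The theory of necessary bubbles has so far looked elsewhere. A single asset with a bounded price-dividend ratio cannot carry a bubble (Montrucchio, 2004). Accordingly, Hirano and Toda (2025a) and Hirano, Kishi, and Toda (2026) obtain bubbles by letting the dividend share of output vanish. The latter paper concludes that balanced growth excludes bubbles on dividend-paying assets by construction, and Hirano and Toda (2024) describe models of bubble necessity as necessarily nonstationary. If so, the theory would say nothing about economies with stable factor shares.

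Can a stock price bubble be necessary in such an economy? Firm entry is known to make bubbles *possible*, but necessity faces a further obstacle. With identical firms, fundamental value tends to infinity as the interest rate falls to the growth rate of a firm's dividends. Any amount of saving can then be absorbed without a bubble. We show that this property can fail once firms differ. Fundamental value can stay finite all the way down to the critical interest rate and be infinite below it. The saving that remains must be held as a bubble.

We first study an endowment economy in which firms follow a Markov chain (§2). Theorem 1 gives the exact ranges of the dividend share in which bubbles are impossible and in which they are necessary. In the second range it gives the smallest possible bubble share of market value. The theorem covers every equilibrium, including nonstationary and sunspot equilibria, and its thresholds do not depend on risk aversion or aggregate risk.

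We next remove households from the argument (§3). Theorem 2 shows that if the market's price-dividend ratio stays above capacity by a fixed margin, then that margin is a bubble, whatever the stochastic discount factor. We apply it to other preferences, to infinitely lived agents, and to a market-wide bubble that is certain to collapse.

Finally, we introduce Gibrat's law and endogenous innovation (§4). We take the model of Hirano, Kishi, and Toda (2026) in the Cobb–Douglas case, where it has no bubble, and let firms grow, shrink, and exit. Theorem 3 gives conditions under which every firm's stock contains a bubble in every equilibrium. Each such bubble bursts with probability one. Thus the link between balanced growth and fundamental pricing depends on the representative firm.

**Related literature.** Bubble necessity goes back to Wilson (1981) and Tirole (1985) and was established in general form by Hirano and Toda (2025a). Bosi, Le Van, and Pham (2026) weaken its hypotheses, and Hirano and Toda (2025b) add aggregate risk. Hirano, Kishi, and Toda (2026) obtain a necessary bubble with anticipated collapse when risk aversion is below one. Hirano and Kishi (2026) allow the direction of unbalanced growth to be uncertain, and they remove the restriction on risk aversion by adding a safe asset. All these results rely on a vanishing dividend share along some history.

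Tirole (1985) observed that rents which are not capitalized before they are created leave room for bubbles. Olivier (2000), Martin and Ventura (2012), Tang and Zhang (2022), and Queirós (2024) study bubbles on new firms or assets as one of several equilibria. We prove that no bubbleless equilibrium exists, and we require identical firms to have identical prices. Our stationary bubbles are functions of a firm's fundamentals, like the intrinsic bubbles of Froot and Obstfeld (1991). The firm dynamics of §4 are a discrete version of those in Luttmer (2007), with an exogenous exit barrier.

Mathematically, finite capacity is akin to $R$-transience (Vere-Jones, 1967), and our threshold resembles the condensation and wetting transitions of Kingman (1978) and Fisher (1984). Lemma 1 belongs to the circle of ideas in Choquet and Deny (1960), Molchanov (1967), and Shanbhag (1977). Lemma 2 uses the construction of Pruitt (1964). The $k^{-3/2}$ law in Proposition 3 is classical (Iglehart, 1974). We prove the versions we need.

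## 2 Bubble necessity despite balanced growth

### 2.1 Model

Time is $t=0,1,\dots$. Aggregate information $\mathcal F_t$ is generated by finitely many events of positive probability, called *nodes*, and may include sunspots. Output $Y_t>0$ is any adapted process. Aggregate dividends are $D_t=\delta Y_t$ with $\delta\in(0,1)$, and the young receive the rest of output.

**Agents and preferences.** Agents live for two periods and have the preferences used by Hirano, Kishi, and Toda (2026).

**Assumption 1.** Generation $t$ maximizes
$$(1-\beta)\log c_t^y+\frac{\beta}{1-\gamma}\log \mathrm E_t[(c^o_{t+1})^{1-\gamma}],$$
where $\beta\in(0,1)$ and $\gamma\ge0$. For $\gamma=1$ the second term is $\beta \mathrm E_t\log c^o_{t+1}$.

**Firms.** There is a continuum of firms, each in a state $x$ from a countable set $\mathcal X$. A firm moves from $x$ to $x'$ with probability $K(x,x')$ and exits, worthless, with the remaining probability. These shocks are idiosyncratic. A firm in state $x$ pays the dividend $z(x)D_t$, where $z(x)>0$. After dividends are paid, the young found a unit mass of firms with state distribution $\nu$ and sell them in initial public offerings (IPOs).

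We write measures as row vectors and functions as column vectors. Put
$$m_k=\nu K^kz,\qquad \rho=\limsup_{k\to\infty}m_k^{1/k}.$$

**Assumption 2.** The distribution $\nu$ and each row of $K$ have finite support, and every state can be reached from $\nu$. There is $\varepsilon>0$ with $K(x,x)\ge\varepsilon$ for all $x$. Finally, $\rho<1$.

Thus a firm may stay where it is, and a cohort's dividends eventually grow more slowly than output. Note that $\rho\ge\varepsilon$.

Scale $z$ so that $\sum_{k\ge1}m_k=1$. Then $m_k$ is the share of dividends paid by firms of age $k$. The end-of-period distribution of firms is stationary:
$$\mu=\sum_{j\ge0}\nu K^j=\nu+\mu K.$$
It is positive and finite at each state. The firms existing at $t$ pay the share
$$M_k=\mu K^kz=\sum_{j\ge k}m_j$$
of dividends at $t+k$. The initial old own all firms founded before date 0.

**Equilibrium.** Agents trade diversified portfolios of firms and a complete set of claims on aggregate events. Let $Q_t(x)\ge0$ be the ex-dividend price of a firm in state $x$. Market capitalization is $P_t=\mu Q_t$, IPO proceeds are $I_t=\nu Q_t$, and the payoff on last period's market portfolio is $\Pi_t=P_t-I_t+D_t$. The young save the fraction $\beta$ of their income $(1-\delta)Y_t+I_t$, and the old consume $\Pi_t$. Optimality and market clearing therefore reduce to the following conditions.

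**Definition 1.** An *equilibrium* consists of adapted prices $Q_t$, with $P_t<\infty$, and a state price deflator $\Lambda_t>0$ such that
$$\Lambda_tQ_t=\mathrm E_t[\Lambda_{t+1}K(Q_{t+1}+zD_{t+1})],\tag{2.1}$$
$$P_t=AD_t+\beta I_t,\qquad A:=\beta(1-\delta)/\delta,\tag{2.2}$$
$$\Lambda_{t+1}/\Lambda_t=P_t\Pi_{t+1}^{-\gamma}/\mathrm E_t[\Pi_{t+1}^{1-\gamma}].\tag{2.3}$$
It is *balanced* if $Q_t=qD_t$ for a fixed function $q$.

In every equilibrium,
$$A\le P_t/D_t\le A/(1-\beta),\qquad D_t\le\Pi_t\le(A+1)D_t.\tag{2.4}$$

### 2.2 Asset pricing and bubbles

A firm's fundamental value is
$$v_t=\Lambda_t^{-1}\sum_{k\ge1}\mathrm E_t[\Lambda_{t+k}D_{t+k}]\,K^kz.$$
Iterating (2.1) shows that its bubble $b_t=Q_t-v_t$ is nonnegative and satisfies
$$\Lambda_tb_t=\mathrm E_t[\Lambda_{t+1}Kb_{t+1}].\tag{2.5}$$
The market aggregates are $V_t=\mu v_t$ and $B_t=\mu b_t$. An equilibrium is *bubbleless* if $B_0=0$ and *bubbly* otherwise. Because $K(x,x)\ge\varepsilon$, equation (2.5) shows that a bubbleless equilibrium has $b_t=0$ at all nodes.

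Suppose that $\mathrm E_t[\Lambda_{t+1}D_{t+1}]=y\Lambda_tD_t$ for a constant $y$. Without risk, $y$ is the ratio of the gross growth rate to the gross interest rate. Then $v_t=v^yD_t$, where
$$v^y=\sum_{k\ge1}y^kK^kz,\qquad f(y):=\nu v^y=\sum_{k\ge1}m_ky^k,\qquad F(y):=\mu v^y=\sum_{k\ge1}M_ky^k.$$
Both series have radius of convergence $1/\rho$.

**Definition 2.** The *capacity* of the stock market is
$$C=F(1/\rho)=\sum_{k\ge1}\rho^{-k}M_k=\frac{f(1/\rho)-1}{1-\rho}\in(0,\infty].$$

Capacity depends only on how dividends are distributed over firm age. If $m_k$ is geometric, as with identical firms, then $C=\infty$. If $m_k\asymp\rho^kk^{-\theta}$ with $\theta>1$, then $C<\infty$. (The symbol $\asymp$ means that the ratio of the two sides is bounded away from zero and infinity.) We show in §4.1 that Gibrat's law produces $\theta=3/2$.

### 2.3 Characterization of equilibria

Two lemmas drive the analysis. The first lets us treat any equilibrium as a mixture of paths with constant discount factors.

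**Lemma 1.** *Let $L$ be a nonnegative matrix on $\mathcal X$ with $L(x,x)\ge\varepsilon$. Suppose $\Phi_t:\mathcal X\to[0,\infty)$ satisfy $\Phi_t=L\Phi_{t+1}$ for all $t\ge0$, and let $\ell$ be a measure with $\ell\Phi_0<\infty$. Then there is a finite measure $\eta$ on $[0,1/\varepsilon]$ such that $\ell\Phi_t=\int y^t\,d\eta(y)$ for all $t$. If $\rho^t\ell\Phi_t$ grows at most polynomially, it is nonincreasing.*

*Proof.* Whenever $(\Phi_t)$ is a finite nonnegative solution, so is $(\Phi_t-\varepsilon\Phi_{t+1})$. Repeating this operation shows that $c_t=\varepsilon^t\ell\Phi_t$ is finite and satisfies $(-1)^j\Delta^jc_t\ge0$ for all $j,t$, where $\Delta$ is the forward difference. By Hausdorff's theorem (Feller, 1971, §VII.3), such a sequence is the moment sequence of a finite measure on $[0,1]$. Rescaling gives $\eta$. Polynomial growth of $\rho^t\ell\Phi_t$ forces $\eta$ to be carried by $[0,1/\rho]$, which gives the last claim. ∎

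The second lemma supplies stationary bubbles. Omitted proofs are in Appendix A.

**Lemma 2.** *Suppose Assumption 2 holds. If $C<\infty$, then $\mathcal X$ is infinite. If $\mathcal X$ is infinite, $y>1$, and $f(y)<\infty$, then there is $h^y\ge0$ with $yKh^y=h^y$, $\nu h^y=1$, and $\mu h^y=y/(y-1)$.*

Define two thresholds for the dividend share:
$$\delta_*=\frac{\beta}{(1-\beta+\beta\rho)\,C},\qquad \delta^*=\frac{\beta}{\sum_{k\ge1}km_k}.$$
The last denominator is the dividend-weighted mean age of firms. We have $0\le\delta_*<\delta^*<1$, and $\delta_*>0$ exactly when capacity is finite.

**Theorem 1 (Bubble characterization with firm turnover).** *Suppose Assumptions 1 and 2 hold.*

*(i) If $\delta\ge\delta^*$, the equilibrium is unique, balanced, and bubbleless.*

*(ii) If $\delta_*\le\delta<\delta^*$, there is exactly one bubbleless equilibrium, and it is balanced. If $\mathcal X$ is infinite, there is also a continuum of balanced bubbly equilibria.*

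*(iii) If $\delta<\delta_*$, there is a continuum of balanced equilibria but no bubbleless equilibrium. Every equilibrium, balanced or not, satisfies*
$$\frac{B_t}{P_t}\ge1-\frac{\delta}{\delta_*}\tag{2.6}$$
*at every node. Some balanced equilibrium satisfies (2.6) with equality.*

*Proof.* Let
$$\Theta(y)=(\beta+(1-\beta)y)\sum_{k\ge1}M_ky^{k-1}.$$
This function is continuous and strictly increasing on $[0,1/\rho]$, possibly infinite at the right endpoint, and infinite beyond it. It satisfies $\Theta(0)=\beta$, $\Theta(1)=\beta/\delta^*$, and $\Theta(1/\rho)=\beta/\delta_*$. Hence the equation $\Theta(y)=\beta/\delta$ has a root $y_f>0$ if and only if $\delta\ge\delta_*$, and the root is unique.

*Step 1: balanced equilibria.* Suppose $q\ge0$, $\mu q<\infty$, and $q=yK(q+z)$. Applying $\mu$ gives
$$\mu q=y(\mu q-\nu q+1).\tag{2.7}$$
Set $Q_t=qD_t$ and define $\Lambda$ by (2.3). Since $\Pi_t/D_t$ is constant, (2.7) gives $\mathrm E_t[\Lambda_{t+1}D_{t+1}]=y\Lambda_tD_t$, so (2.1) holds. By (2.7), condition (2.2) is equivalent to
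$$(1-\beta+\beta/y)\mu q=\beta/\delta.$$

Thus $q=v^{y_f}$ is a bubbleless equilibrium whenever $y_f$ exists. If $\mathcal X$ is infinite, $y>1$, and $\Theta(y)<\beta/\delta$, then $q=v^y+nh^y$ is an equilibrium for a unique $n>0$, and in it $V_t/P_t=\delta\Theta(y)/\beta$. This proves all existence claims. In case (iii), the choice $y=1/\rho$ gives equality in (2.6).

*Step 2: arbitrary equilibria.* Fix an equilibrium and a node, and call its date 0. Put
$$p_t=\mathrm E_0[\Lambda_tD_t],\qquad \Phi_t=\mathrm E_0[\Lambda_tQ_t].$$
Conditions (2.1) and (2.2) give
$$\Phi_t=K(\Phi_{t+1}+p_{t+1}z),\qquad (\mu-\beta\nu)\Phi_t=Ap_t.\tag{2.8}$$
Hence $\Phi_t=L\Phi_{t+1}$, where
$$L(x,x')=K(x,x')+A^{-1}(Kz)(x)\,(\mu-\beta\nu)(x')\ge K(x,x').$$
By Lemma 1, $\mu\Phi_t=\int y^t\,d\eta$ for a finite measure $\eta$.

Apply $\mu$ to the first equation in (2.8), and use the second to eliminate $\nu\Phi_{t+1}$. The result is
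$$(\beta/\delta)\,p_{t+1}=\beta\,\mu\Phi_t+(1-\beta)\,\mu\Phi_{t+1}=\int(\beta+(1-\beta)y)\,y^t\,d\eta.\tag{2.9}$$
Since $\mathrm E_0[\Lambda_tV_t]=\sum_{k\ge1}M_kp_{t+k}$ is finite, Tonelli's theorem shows that $\Theta$ is $\eta$-integrable and
$$\mathrm E_0[\Lambda_tB_t]=\int y^t\left(1-\frac{\delta}{\beta}\Theta(y)\right)d\eta.\tag{2.10}$$
In particular, $\eta$ is carried by $[0,1/\rho]$.

*Step 3: conclusions.* If $\delta<\delta_*$, set $t=0$ in (2.10). The total mass of $\eta$ is $\Lambda_0P_0$, and $\Theta\le\beta/\delta_*$ on its support. This gives (2.6).

If the equilibrium is bubbleless, the compactly supported signed measure $(1-\delta\Theta/\beta)\,\eta$ has all moments zero, so it vanishes. Thus $\eta$ is a point mass at $y_f$. By (2.9), $Q_0=v_0$ is a multiple of $v^{y_f}$, and (2.2) determines the multiple. The node was arbitrary, so the bubbleless equilibrium is unique.

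Finally, suppose $\delta\ge\delta^*$. The integrand in (2.10) is nonpositive for $y\ge1$, so
$$\mathrm E_0[\Lambda_tB_t]\le\int_{[0,1)}y^t\,d\eta\to0.$$
But $\mathrm E_0[\Lambda_tB_t]$ is nondecreasing, by (2.5) and $\mu\ge\mu K$. Hence $B_0=0$. ∎

Theorem 1 has three implications.

1. Necessity does not require unbalanced growth. In case (iii), the dividend share is constant, and so is the market's price-dividend ratio in every balanced equilibrium.
2. The cross section of firms decides whether bubbles can be necessary. By Lemma 2, a model with finitely many firm states has infinite capacity and always admits a bubbleless equilibrium.
3. The equilibrium is not unique in case (iii), but every equilibrium has a bubble of at least the size in (2.6). Allowing identical firms to trade at different prices would not restore a bubbleless equilibrium, because fundamental values depend only on a firm's state.

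**Remark 1 (Impossibility theorems).** The market is not a fixed asset, so the lemma of Montrucchio (2004) does not apply to it. The lemma does apply to one cohort of firms. In the balanced equilibrium with $y=1/\rho$, a cohort's dividend yield at age $k$ is $O(\rho^{-k}m_k)$, which is summable. Nor is there a conflict with Santos and Woodford (1997). The present value of output is infinite here, which is possible because the dividends of future firms are not capitalized.

## 3 A ceiling on fundamental value

### 3.1 A preference-free bound

A constant discount factor cannot raise $V_t/D_t$ above $C$ without making it infinite. It is less clear what fluctuating discount factors can do, because they may exceed $1/\rho$ for long stretches. Under a regularity condition, they cannot keep $V_t/D_t$ above $C$ by a fixed margin.

**Assumption 3.** $C<\infty$, and the sequence $a_k=\rho^{-k}M_k$ satisfies $a_j\le c(k/j)^ra_k$ for all $j\le k$, for some constants $c,r>0$.

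This holds whenever $m_k\asymp\rho^kk^{-\theta}$ with $\theta>1$.

We now keep the firms of §2.1 and drop the households. Dividends $D_t>0$ and the deflator $\Lambda_t>0$ are arbitrary adapted processes. Define
$$y_t=\frac{\mathrm E_t[\Lambda_{t+1}D_{t+1}]}{\Lambda_tD_t},\qquad C_\omega=C-\omega f(1/\rho)\quad(0\le\omega<1).$$

**Theorem 2 (Ceiling on fundamental value).** *Suppose Assumptions 2 and 3 hold. Let nonnegative prices satisfy (2.1), with $P_t/D_t$ bounded. Suppose there are $S>C$ and $\bar y>1/\rho$ such that, at every node, $P_t\ge SD_t$ or $y_t\ge\bar y$. Then at every node*
$$B_t\ge(S-C)D_t\qquad\text{and}\qquad B_t/P_t\ge1-C/S.$$
*More generally, if $S>C_\omega$ and every node satisfies $P_t-\omega I_t\ge SD_t$ or $y_t\ge\bar y$, then $B_t\ge(S-C_\omega)D_t$ at every node.*

In the leading case, $P_t/D_t\ge S$ at all nodes. The level of the price-dividend ratio then reveals a bubble without any knowledge of preferences or risk premia. The alternative $y_t\ge\bar y$ allows asset demand to be weak when the interest rate is very low.

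The constant $C$ is sharp. Any constant ratio $S\le C$ is generated by the bubbleless prices $v^yD_t$ with $F(y)=S$. For $S>C$, the prices $(v^{1/\rho}+nh^{1/\rho})D_t$ with a suitable $n>0$ attain both bounds.

### 3.2 Robustness to preferences and lifetimes

For the first alternative to Assumption 1, let the young have homothetic preferences and save the fraction $s(R_t)\in(0,1)$ of income, where $R_t=\Lambda_t/\Lambda_{t+1}$. For the second, use the demography of Weil (1989): a new cohort enters at each date, earns income and founds firms only at birth, and lives forever.

**Proposition 1.** *Suppose Assumptions 2 and 3 hold, there is no aggregate uncertainty, and $Y_t=G^t$. In each of the following economies an equilibrium exists.*

*(i) With two-period lives and $s$ continuous and nondecreasing, all equilibria are bubbly if and only if*
$$s(\rho G)>\frac{\delta C}{1+\delta(1-\rho)C}.\tag{3.1}$$

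*(ii) With infinite lives, logarithmic utility, and discount factor $\beta$, all equilibria are bubbly if and only if $\dfrac{\beta}{(1-\beta)\delta}>C$.*

*Under these conditions, $B_t/P_t$ is bounded away from zero in every equilibrium.*

Suppose $s$ is strictly increasing and some $R_*$ equates $s(R_*)$ to the right side of (3.1). Let $G_d=\rho G$ be the long-run growth rate of a cohort's dividends. Then the condition reads
$$R_*<G_d<G.$$
This has the form of the condition of Hirano and Toda (2025a). Their $R$ is the interest rate at which asset demand is zero. Ours is the rate at which asset demand fills the capacity of the market.

### 3.3 Anticipated collapse of the market

Return to Assumption 1 and introduce a regime switch as in Hirano, Kishi, and Toda (2026). The economy starts as in §2.1, with a deterministic output path $Y_t$. Each period this regime continues with probability $\pi\in(0,1)$. Otherwise the technology matures.

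If it matures at date $t$, firms make their usual transition into that date, and output is $\chi Y_t$ for a constant $\chi>0$. From then on there is no entry, exit, or change of state, and output is deterministic. The dividend share is always $\delta$, and there is no other aggregate uncertainty.

**Proposition 2.** *Suppose Assumptions 1–3 hold and*
$$A>C_\beta\left(1+\frac{1-\pi}{\pi}(A+1)\chi^{1-\gamma}\right).\tag{3.2}$$
*Then there is an equilibrium with a constant price-dividend ratio in each regime. In every equilibrium, $B_t/P_t$ is bounded away from zero before maturity, and $B_t=0$ from maturity onward.*

The inequality $A>C_\beta$ is equivalent to $\delta<\delta_*$. In that case (3.2) holds for $\pi$ close to one, for any $\gamma$ and $\chi$. Hirano, Kishi, and Toda (2026) need the dividend yield and the risk-adjusted hazard of collapse to be summable over time. With turnover, both may be constant, provided they are small relative to $1/C$.

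## 4 Model of innovation and firm growth

### 4.1 Gibrat's law and capacity

Let $\mathcal X=\{0,1,\dots\}$ index the rungs of a size ladder, with $z(x)=\lambda^x$ and $\lambda>1$. Entrants start on rung 0. A firm moves by $j$ rungs with probability $\kappa_j$ and exits if it falls below rung 0. Finitely many $\kappa_j$ are positive, including $\kappa_{-1},\kappa_0,\kappa_1$. We allow $\sum_j\kappa_j<1$, so firms may also exit for other reasons. Define
$$\psi(\theta)=\sum_j\kappa_j\lambda^{\theta j},$$
and assume $\psi(1)<1$.

In this section we leave $z$ unscaled, so that $z(0)=1$. Scaling affects neither $\rho$ nor whether $C$ is finite.

**Proposition 3.** *This process satisfies Assumption 2, and every firm exits with probability one.*

*(i) If $\psi'(1)<0$, then $\rho=\min_\theta\psi(\theta)$ and $m_k\asymp\rho^kk^{-3/2}$. Hence capacity is finite and Assumption 3 holds.*

*(ii) If $\psi'(1)\ge0$, then $\rho=\psi(1)$ and capacity is infinite.*

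The derivative $\psi'(1)=\sum_j\kappa_j\lambda^j\log\lambda^j$ is the mean log growth of incumbents, with each outcome weighted by the resulting size. When it is negative, a cohort's distant dividends come from firms that have repeatedly escaped the exit barrier. This costs the factor $k^{-3/2}$, which makes the present value converge at the critical rate. The condition is a strict inequality, so finite capacity is not a knife-edge case.

**Example.** Let $(\kappa_{-1},\kappa_0,\kappa_1)=(0.4,0.5,0.1)$ and $\lambda=1.5$. Then $\rho=0.9$. With the scaling of §2, $z(x)=1.5^x/3$ and
$$\mu(x)=2.5\cdot4^{-x},\qquad v^{1/\rho}(x)=\frac{72\cdot2^x-55\cdot1.5^x}{3},\qquad h^{1/\rho}(x)=(x+1)2^x,$$
so $C=140/3$. In Proposition 1(ii), take $\beta=0.9$ and $\delta=0.1$. The price-dividend ratio is then 90 at all dates. By Theorem 2, at least $13/27$ of market value is a bubble in every equilibrium.

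**Remark 2 (Size distribution).** The root $\zeta>1$ of $\psi(\zeta)=1$ is the Pareto exponent of firm size. With lognormal shocks and exit only at the barrier, $\psi'(1)<0$ would mean $\zeta>2$, which excludes Zipf's law. Rare large innovations remove this restriction. Given any $\zeta>1$, take steps of total probability below one whose function $\psi_0$ is strictly decreasing on $[0,\zeta]$. Add a jump of $J$ rungs with probability $(1-\psi_0(\zeta))\lambda^{-\zeta J}$. Then $\psi(\zeta)=1$, and $\psi'(1)<0$ for large $J$.

### 4.2 Model

We add the ladder to the variety-expansion economy of Hirano, Kishi, and Toda (2026), which builds on Grossman and Helpman (1991). Each generation has $H$ skilled and $L$ unskilled agents, who work when young and satisfy Assumption 1.

**Production.** Each firm $i$ is the monopoly producer of one variety, of quality $z_i$, and makes it one for one from skilled labor. Knowledge $N_t=\int z_i\,di$ is the total quality of producing firms. Competitive firms produce
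$$Y_t=Z_tX_t^\alpha L^{1-\alpha},\qquad X_t=N_t^{-\frac1{\sigma-1}}\left(\int z_i^{1/\sigma}x_{it}^{1-1/\sigma}\,di\right)^{\frac{\sigma}{\sigma-1}},$$
where $x_{it}$ is the input of variety $i$, $\alpha\in(0,1)$, and $\sigma>1$. Productivity $Z_t>0$ is any function of $N_t$ and the aggregate history.

Let $\phi_t\in(0,1]$ be the fraction of skilled agents in production. All monopolists charge the markup $\sigma/(\sigma-1)$, so $x_{it}=z_iX_t/N_t$ and $X_t=\phi_tH$. Aggregate dividends and the skilled wage are
$$D_t=\delta Y_t\quad\text{with }\delta=\alpha/\sigma,\qquad w_{Ht}=\frac{(\sigma-1)D_t}{\phi_tH}.$$
A firm on rung $x$ pays $z(x)D_t/N_t$.

**R&D.** A skilled agent who does research founds $aN_t$ firms on rung 0 and sells them, where $a>0$. With $\iota_t=aH(1-\phi_t)$, the distribution of firms evolves according to
$$N_t=\mu_{t-1}Kz,\qquad \mu_t=\mu_{t-1}K+\iota_tN_t\nu.\tag{4.1}$$
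Fix a constant $c_0\ge aH$. We consider initial distributions $\mu_{-1}\neq0$ with
$$\mu_{-1}\le c_0N_0\mu,\tag{4.2}$$
where $\mu=\sum_j\nu K^j$ as before. Every distribution with finite support satisfies (4.2) for some $c_0$.

**Equilibrium.** Now $P_t=\mu_tQ_t$ and $I_t=\iota_tN_tQ_t(0)$, and the aggregates $V_t,B_t$ are formed with $\mu_t$. An equilibrium satisfies (4.1), (2.2), (2.3), and (2.1) with $D_{t+1}/N_{t+1}$ in place of $D_{t+1}$. It also satisfies occupational choice:
$$aN_tQ_t(0)\le w_{Ht},\quad\text{with equality if }\phi_t<1.\tag{4.3}$$
The bounds (2.4) continue to hold.

A *balanced growth path* is an equilibrium in which $\phi_t$, $N_{t+1}/N_t$, $\mu_t/N_t$, and $Q_tN_t/D_t$ are constant. If $Z_t$ is a power of $N_t$, then output, wages, dividends, and market value grow at one constant rate along it.

### 4.3 Bubble necessity

**Theorem 3 (Bubble necessity with innovation).** *Suppose $m_1(1+aH)>\sigma$. There are constants $\delta_0,\Gamma>0$, with $\Gamma\delta_0<1$ and independent of $\alpha$, such that the following statements hold whenever $\delta=\alpha/\sigma<\delta_0$.*

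*(i) Suppose $\psi'(1)<0$. Then an equilibrium exists from every initial distribution satisfying (4.2), and a balanced growth path exists from one of them. In every equilibrium from such a distribution, at every node, innovation occurs, every firm's stock contains a bubble, and*
$$B_t/P_t\ge1-\Gamma\delta.$$

*(ii) Suppose $\psi'(1)\ge0$. Then there is a bubbleless balanced growth path.*

The hypothesis $m_1(1+aH)>\sigma$ says that research is productive enough. It ensures that firms keep entering in every equilibrium, so that the age distribution cannot drift toward old firms and raise capacity without limit.

If firms never changed rungs or exited, the economy would be the Cobb–Douglas case of Hirano, Kishi, and Toda (2026), which has no bubble. Under part (i), the same production function makes a bubble necessary. Investors know that every firm will fail and that its bubble will then vanish. They are compensated by the growth of bubbles on surviving firms, and these individual collapses leave the aggregates undisturbed.

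## 5 Concluding remarks

When firms enter and exit, existing firms may be unable to absorb the economy's saving at any discount rate that gives them a finite fundamental value. A bubble is then necessary, even with constant factor shares and a constant aggregate price-dividend ratio. The relevant bound can be computed from the distribution of dividends over firm age.

The results have limits. Exit follows an exogenous rule. Theorem 3, unlike Theorem 1, does not identify the exact threshold for the dividend share. In the bubbly balanced equilibria of §2, equation (2.7) implies that the value of newly created firms, founders' stakes included, exceeds aggregate dividends. Whether actual markets satisfy this restriction, and whether their capacity is finite, are empirical questions that we leave open.

## Appendix A: Proofs

### A.1 Proof of Lemma 2

If $\mathcal X$ is finite, $f$ is a rational function with radius of convergence $1/\rho$, so it has a pole on that circle. Its coefficients are nonnegative, so $f(1/\rho)=\infty$ and $C=\infty$.

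Now let $\mathcal X$ be infinite and $f(y)<\infty$. Put $\mathcal G=\sum_{k\ge0}y^kK^k$. For each $x'$,
$$0<(\nu\mathcal G)(x')\le\frac{\nu z+f(y)}{z(x')}<\infty.$$
Choose distinct states $x_n$ and set $h_n(x)=\mathcal G(x,x_n)/(\nu\mathcal G)(x_n)$. Then $\nu h_n=1$, and $yKh_n=h_n$ away from $x_n$.

For each $x$ there is $j$ with $(\nu K^j)(x)>0$. Since $y^j\nu K^jh_n\le1$, the sequence $h_n(x)$ is bounded. A diagonal subsequence therefore converges pointwise to some $h^y$. The supports of $\nu$ and of the rows of $K$ are finite, so $\nu h^y=1$ and $yKh^y=h^y$. Finally, $\mu h^y=\sum_{j\ge0}y^{-j}=y/(y-1)$. ∎

### A.2 Proof of Theorem 2

We first prove a maximum principle.

**Lemma 3.** *Let $a_k>0$ satisfy $a_j\le c(k/j)^ra_k$ for $j\le k$. Let $u_t\ge0$ and $w_t(k)\ge0$ be adapted. Suppose there are constants $c'$ and $\theta<1$ such that, at every node,*
$$w_t(k)\le c'a_k,\qquad\sum_{k\ge1}w_t(k)\le\theta,\qquad\sum_{k\ge1}a_k\mathrm E_tu_{t+k}<\infty,$$
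*and*
$$u_t\le\sum_{k\ge1}w_t(k)\,\mathrm E_tu_{t+k}.$$
*Then $u_t=0$ at every node.*

*Proof.* Fix a node and call its date 0. Since $a_t\mathrm E_0u_t$ is bounded and $1/a_t\le ct^r/a_1$, we have $\mathrm E_0u_t=O(t^r)$.

Fix an integer $J\ge1$. Define adapted weights by $\xi_0(t)=\mathbf 1\{t=0\}$ and
$$\xi_{n+1}(t)=\sum_{k=1}^{\min\{J,t\}}\xi_n(t-k)\,w_{t-k}(k).$$
Then $\xi_n(t)=0$ for $t>nJ$, and $\sum_t\xi_n(t)\le\theta^n$ along every history. Let $U_n=\mathrm E_0\sum_t\xi_n(t)u_t$. We have $U_0=u_0$ and
$$U_n\le\theta^n\sum_{t\le nJ}\mathrm E_0u_t\to0\quad\text{as }n\to\infty.$$

If $t\le nJ$ and $k>J$, then $(t+k)/k\le n+1$, so $w_t(k)\le cc'(n+1)^ra_{t+k}$. Substitute the inequality for $u_t$ into $U_n$, and separate the terms with $k\le J$ from the others. This gives
$$U_n\le U_{n+1}+cc'(n+1)^r\theta^n\sum_{j>J}a_j\mathrm E_0u_j.$$
Summing over $n$,
$$u_0\le cc'\sum_{n\ge0}(n+1)^r\theta^n\sum_{j>J}a_j\mathrm E_0u_j.$$
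The right side tends to zero as $J\to\infty$. ∎

We prove the general statement of Theorem 2. Put
$$u_t=\rho^t\Lambda_tD_t,\qquad \bar u_t=\frac{\rho^t\Lambda_tB_t}{S-C_\omega}.$$
Then
$$\rho^t\Lambda_tV_t=\sum_{k\ge1}a_k\mathrm E_tu_{t+k}<\infty,\tag{A.1}$$
so $\mathrm E_tu_{t+k}=O(k^r)$ at each node. Because $B_t/D_t$ is bounded, $\mathrm E_t\bar u_{t+k}$ also grows at most polynomially in $k$. Apply Lemma 1 with $L=K$ and $\ell=\mu$ to the solution $\mathrm E_t[\Lambda_{t+k}b_{t+k}]$ given by (2.5). It follows that
$$\mathrm E_t\bar u_{t+k}\le\bar u_t\quad\text{for all }k.\tag{A.2}$$

At a node where $P_t-\omega I_t\ge SD_t$, let $w_t(k)=\rho^{-k}(M_k-\omega m_k)/S$. These weights sum to $C_\omega/S<1$. Split prices into fundamental values and bubbles, and use $(\mu-\omega\nu)b_t\le B_t$. We obtain
$$u_t\le\sum_kw_t(k)\mathrm E_tu_{t+k}+\Big(1-\sum_kw_t(k)\Big)\bar u_t.\tag{A.3}$$
At every other node, $y_t\ge\bar y$. There (A.3) holds with $w_t(1)=1/(\rho\bar y)<1$ and all other weights zero.

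By (A.2) and (A.3),
$$(u_t-\bar u_t)^+\le\sum_kw_t(k)\,\mathrm E_t(u_{t+k}-\bar u_{t+k})^+.$$
Lemma 3 gives $u_t\le\bar u_t$, that is, $B_t\ge(S-C_\omega)D_t$. For $\omega=0$, (A.1) and (A.2) then give $V_t\le CB_t/(S-C)$, which is equivalent to $B_t/P_t\ge1-C/S$. ∎

### A.3 Proof of Proposition 1

(i) An equilibrium satisfies (2.1) and $P_t=s(R_t)((1-\delta)Y_t+I_t)$, and $y_t=G/R_t$. Since $\mu K\ge\varepsilon\mu$, we have $\varepsilon P_t\le P_t-I_t\le(1-\delta)Y_t$. Thus $P_t/D_t$ is bounded.

Using $f(1/\rho)=1+(1-\rho)C$, condition (3.1) is equivalent to
$$\omega(1-\delta)/\delta>C_\omega\tag{A.4}$$
at $\omega=s(\rho G)$. If it holds, continuity gives $\bar y>1/\rho$ such that (A.4) also holds at $\omega=s(G/\bar y)$. Whenever $y_t<\bar y$, we have $s(R_t)\ge\omega$, and hence $P_t-\omega I_t\ge\omega(1-\delta)D_t/\delta$. Theorem 2 now bounds $B_t/D_t$, and so $B_t/P_t$, away from zero. An equilibrium is given by Step 1 of the proof of Theorem 1, with $\beta=s(\rho G)$ and $y=1/\rho$.

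If (3.1) fails, consider
$$F(y)-s(G/y)\big(f(y)+(1-\delta)/\delta\big).$$
This function is continuous on $(0,1/\rho]$, negative near zero, and nonnegative at $1/\rho$. At a root $y$, the prices $v^yD_t$ with $R_t=G/y$ form a bubbleless equilibrium.

(ii) Every agent saves the fraction $\beta$ of wealth. Aggregate wealth is $(1-\delta)Y_t+I_t+\Pi_t=Y_t+P_t$. Market clearing is therefore equivalent to $P_t/D_t=S$, where $S=\beta/((1-\beta)\delta)$. If $S>C$, Theorem 2 applies, and $q=v^{1/\rho}+nh^{1/\rho}$ with $\mu q=S$ gives an equilibrium. If $S\le C$, then $q=v^y$ with $F(y)=S$ gives a bubbleless equilibrium. ∎

### A.4 Proof of Proposition 2

From maturity onward, $P_t=AD_t$ and the market is a fixed portfolio. Hence $\Lambda_{t+1}P_{t+1}=\Lambda_tP_tA/(A+1)$, and $\Lambda_tP_t\to0$. There is no bubble, and a firm in state $x$ is worth $z(x)P_t$.

From now on, let all variables refer to the history without a switch, and put $\widetilde\Lambda_t=\pi^t\Lambda_t$. If the switch occurred at $t$, the market payoff would be $(A+1)\chi D_t$. By (2.3), the pricing equation becomes
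$$\widetilde\Lambda_tQ_t=\widetilde\Lambda_{t+1}K(Q_{t+1}+z\widetilde D_{t+1}),\tag{A.5}$$
where
$$\frac{\widetilde D_t}{D_t}=1+\frac{1-\pi}{\pi}\big((A+1)\chi\big)^{1-\gamma}\left(\frac{\Pi_t}{D_t}\right)^\gamma.\tag{A.6}$$
Prices at the switch equal fundamental values. So a firm's fundamental value before the switch is the present value of the payments $z\widetilde D$ under $\widetilde\Lambda$.

By (2.4), $1\le\widetilde D_t/D_t\le\bar d$, where $\bar d$ is the expression in parentheses in (3.2). Therefore $P_t/\widetilde D_t$ is bounded and $P_t-\beta I_t\ge(A/\bar d)\widetilde D_t$. Theorem 2, applied to (A.5) with $\omega=\beta$, gives $B_t\ge(A/\bar d-C_\beta)D_t$. Together with (2.4), this proves the claim about all equilibria.

For existence, take $d\in[1,\bar d]$. Since $A/d>C_\beta$, there is a unique $n>0$, continuous in $d$, such that $q=v^{1/\rho}+nh^{1/\rho}$ satisfies $(\mu-\beta\nu)q=A/d$. The prices $Q_t=q\,dD_t$ satisfy (2.2), and $\Pi_t/D_t$ is a constant in $[1,A+1]$. The right side of (A.6) is thus a continuous map of $[1,\bar d]$ into itself. At a fixed point, $\widetilde D_t=dD_t$. Equations (2.3) and (2.7) then give
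$$\frac{\widetilde\Lambda_{t+1}}{\widetilde\Lambda_t}=\frac{P_t}{P_{t+1}-I_{t+1}+\widetilde D_{t+1}}=\frac{\widetilde D_t}{\rho\widetilde D_{t+1}},$$
so (A.5) holds. ∎

### A.5 Proof of Proposition 3

We have $m_k\le\psi(1)^k$, and $m_k$ is at least the probability of surviving $k$ periods. This gives $\rho<1$ and exit with probability one. The rest of Assumption 2 is immediate.

Let $W_n$ be the random walk from 0 with step weights $\kappa_j$ and no barrier. The Spitzer–Baxter identity (Feller, 1971, §XVIII.3) states that
$$1+\sum_{k\ge1}m_ky^k=\exp\left(\sum_{n\ge1}\frac{y^n}{n}\,\mathrm E[\lambda^{W_n};W_n\ge0]\right).\tag{A.7}$$
The case $\sum_j\kappa_j<1$ follows from the usual one by rescaling $y$. Let $\mathrm P_\theta$ be the law of the walk with step probabilities $\kappa_j\lambda^{\theta j}/\psi(\theta)$.

(i) The strictly convex function $\psi$ has its minimum $\rho_0$ at some $\theta>1$. Under $\mathrm P_\theta$ the steps have mean zero and span one. The local central limit theorem (Feller, 1971, §XV.5) gives $\sup_x\mathrm P_\theta(W_n=x)=O(n^{-1/2})$ and $\mathrm P_\theta(W_n=0)\asymp n^{-1/2}$. Hence
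$$e_n:=\frac{\mathrm E[\lambda^{W_n};W_n\ge0]}{n\rho_0^n}=\frac1n\sum_{x\ge0}\lambda^{(1-\theta)x}\,\mathrm P_\theta(W_n=x)\asymp n^{-3/2}.$$

By (A.7), $\rho_0^{-k}m_k=\sum_{j\ge1}e^{*j}_k/j!$, where $e^{*j}$ is the $j$-fold convolution. This sum is at least $e_k$. If $j$ positive integers add up to $k$, one of them is at least $k/j$. So, for a constant $c$,
$$e_k^{*j}\le c\,j^{5/2}\Big(\sum_ne_n\Big)^{j-1}k^{-3/2}.$$
Dividing by $j!$ and summing gives $m_k\asymp\rho_0^kk^{-3/2}$. Thus $\rho=\rho_0$ and $M_k\asymp m_k$.

(ii) Here $\mathrm E[\lambda^{W_n};W_n\ge0]=\psi(1)^n\,\mathrm P_1(W_n\ge0)$. The drift under $\mathrm P_1$ is nonnegative, so the last probability is bounded away from zero. The series in the exponent of (A.7) therefore converges for $y<1/\psi(1)$ and diverges at $y=1/\psi(1)$. Thus $\rho=\psi(1)$ and $f(1/\rho)=\infty$. ∎

### A.6 Proof of Theorem 3

Note that $A\to\infty$ as $\delta\to0$. Steps 1–3 assume $\psi'(1)<0$. Put $p_t=\Lambda_tD_t/N_t$ and $g_t=N_{t+1}/N_t$, which is known at date $t$.

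*Step 1: entry in every equilibrium.* We have $m_1z\le Kz\le\psi(1)z$ and $\mu_tz=(1+\iota_t)N_t$. Therefore
$$m_1(1+\iota_t)\le g_t\le\psi(1)(1+\iota_t).\tag{A.8}$$

Let $y_t=\mathrm E_tp_{t+1}/p_t$. The identity $\Lambda_tP_t=\mathrm E_t[\Lambda_{t+1}\Pi_{t+1}]$ and (2.4) give $y_tg_t\ge A/(A+1)$. An entrant is worth at least its first dividend, so $Q_t(0)\ge m_1y_tD_t/N_t$. Condition (4.3) then implies
$$m_1aH\phi_t\le(\sigma-1)/y_t\le(\sigma-1)(1+1/A)g_t.$$
Combining this with the first inequality in (A.8),
$$g_t\ge\frac{m_1(1+aH)}{\sigma+(\sigma-1)/A}\ge1$$
when $\delta$ is small. The second inequality in (A.8) now gives
$$\iota_t\ge\underline\iota:=1/\psi(1)-1>0.$$
Since $N_t$ is nondecreasing, (4.1) and (4.2) give $\mu_t\le c_0N_t\mu$ for all $t\ge0$, by induction.

*Step 2: the size of the bubble.* Fix a node and call its date 0. Let $a_k=\rho^{-k}M_k$ and $C'=c_0\sum_ka_k$. Define
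$$u_t=\rho^t\mathrm E_0p_t,\qquad \bar b_t=\rho^t\mathrm E_0[\Lambda_tB_t/N_t],\qquad \bar n_t=\rho^t\mathrm E_0[\Lambda_tb_t(0)].$$
An entrant's fundamental value is finite at every node, and $M_k\asymp m_k$. Hence $\sum_ka_ku_{t+k}<\infty$ for every $t$, and $u_t=O(t^{3/2})$.

Since $B_t\ge\underline\iota N_tb_t(0)$, (2.4) gives
$$\underline\iota\,\bar n_t\le\bar b_t\le Au_t/(1-\beta).$$
So $\bar n_t$ grows at most polynomially. Lemma 1, applied to (2.5), yields $\bar n_t\le\bar n_0\le\bar b_0/\underline\iota$.

By (2.5) and (4.1),
$$\mathrm E_t[\Lambda_{t+1}B_{t+1}]=\Lambda_tB_t+\mathrm E_t[\Lambda_{t+1}\iota_{t+1}N_{t+1}b_{t+1}(0)].$$
Dividing by $N_{t+1}\ge N_t$ gives $\bar b_{t+1}\le\rho\bar b_t+aH\bar n_{t+1}$. It follows that
$$\bar b_t\le c_1\bar b_0\quad\text{for all }t,\qquad c_1:=\frac{aH}{(1-\rho)\underline\iota}\ge1.$$

The bound $\mu_t\le c_0N_t\mu$ gives
$$\rho^t\mathrm E_0[\Lambda_tV_t/N_t]\le c_0\sum_ka_ku_{t+k}.\tag{A.9}$$
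Because $P_t\ge AD_t$, we obtain
$$Au_t\le c_0\sum_ka_ku_{t+k}+c_1\bar b_0.$$
Take $\delta$ small enough that $A-C'\ge\beta/(2\delta)$. Apply Lemma 3 to the deterministic sequence $(u_t-c_1\bar b_0/(A-C'))^+$, with weights $c_0a_k/A$. It gives $u_t\le c_1\bar b_0/(A-C')$ for all $t$. In particular $B_0>0$. By (A.9),
$$V_0\le\frac{c_1C'}{A-C'}B_0\le\Gamma\delta P_0,\qquad\Gamma:=2c_1C'/\beta.$$

It remains to show that every firm has a bubble. Suppose $b_0(x)=0$ for some $x$. Every rung $x'$ can be reached from $x$, so (2.5) gives $\mathrm E_0[\Lambda_tb_t(x')]=0$ for some $t$. By Lemma 1 this is a moment sequence, so it vanishes for all $t\ge1$. Then (2.5) gives $b_0=0$, contradicting $B_0>0$.

*Step 3: existence.* We look for deterministic sequences $\phi_t$, $p_t>0$, and $\Phi_t\ge0$ that satisfy (4.1) and
$$\begin{aligned}\Phi_t&=K(\Phi_{t+1}+p_{t+1}z),\\ Ap_tN_t&=(\mu_t-\beta\iota_tN_t\nu)\Phi_t,\\ \phi_t&=\min\left\{1,\frac{(\sigma-1)p_t}{aH\,\Phi_t(0)}\right\}.\end{aligned}\tag{A.10}$$
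Given a solution, set $Q_t=\Phi_tD_t/(p_tN_t)$ and define $\Lambda$ by (2.3). Then (2.2) and (4.3) hold. The ratio $\Pi_t/D_t$ is deterministic, so (2.3) gives
$$\frac{\mathrm E_t[\Lambda_{t+1}D_{t+1}]}{\Lambda_tD_t}=\frac{P_t/D_t}{\Pi_{t+1}/D_{t+1}}=\frac{p_{t+1}N_{t+1}}{p_tN_t}.$$
The pricing equation follows from this and the first line of (A.10).

Fix a horizon $T$ and a vector $(\phi_0,\dots,\phi_T)\in[0,1]^{T+1}$. It determines $\mu_t$ and $N_t>0$ through (4.1). Start from $\Phi_T=Kz$ and solve the first two lines of (A.10) backward. Each $\Phi_t$ is a finite positive combination of the functions $K^kz$ with $k\ge1$. The numbers $p_t$ and $\Phi_t(0)$ are positive, finite, and continuous in the vector. The third line of (A.10) therefore defines a continuous map of the cube into itself. Take a fixed point, by Brouwer's theorem, and scale prices so that $p_0=1$.

We bound these solutions for each fixed $t$, uniformly in $T>t$. By (A.8), $N_t$ lies in a compact subset of $(0,\infty)$. Hence $\mu_t$ is bounded by a constant multiple of $\mu$. As in (2.4),
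$$A\le\frac{\mu_t\Phi_t}{p_tN_t}\le\frac{A}{1-\beta},\qquad1\le\frac{\mu_t\Phi_t}{p_{t+1}N_{t+1}}\le A+1.$$
So $p_t$ also lies in a compact subset of $(0,\infty)$.

A firm starting on rung $x$ survives any sequence of shocks that an entrant survives. Thus $\Phi_t(x)\ge z(x)\Phi_t(0)$, and $N_t\Phi_t(0)\le\mu_t\Phi_t$. It follows that
$$m_1p_{t+1}\le\Phi_t(0)\le Ap_t/(1-\beta).$$

By Proposition 3, $m_{j+k}\le c\rho^jm_k$ for a constant $c$, all $j\ge0$, and all $k\ge1$. Therefore
$$\nu K^j\Phi_t\le c\rho^j\Phi_t(0).$$
This bounds $\Phi_t(x)$ for each $x$. Each $\nu K^j$ has finite support, so it also makes the tails of the sum $\mu\Phi_t$ uniformly small.

A diagonal subsequence thus converges as $T\to\infty$, and (4.1) and (A.10) pass to the limit. The limit has $p_t>0$ and $\phi_t>0$, so it is an equilibrium.

*Step 4: balanced growth paths.* This step covers both signs of $\psi'(1)$. For $g\ge1$, put
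$$\iota=1/f(1/g),\qquad \mu^g=\iota\sum_{j\ge0}g^{-j}\nu K^j.$$
Then $N_t=N_0g^t$ and $\mu_t=N_t\mu^g$ satisfy (4.1).

The entry rate $\iota$ is continuous, increasing, and unbounded in $g$. Since $m_k\ge m_1^k$ and $m_1(1+aH)>1$, its value at $g=1$ is at most $(1-m_1)/m_1<aH$. So there is $\bar g>1$ at which $\iota=aH$. For $g\in[1,\bar g)$, the initial distribution $\mu_{-1}=(N_0/g)\mu^g$ satisfies (4.2).

Consider prices $Q_t=qD_t/N_t$ with $q=yK(q+z)$. As in Step 3, now with $p_t=y^t$, they form an equilibrium if
$$q(0)=\frac{\sigma-1}{aH-\iota},\qquad \mu^gq-\beta\iota q(0)=A.\tag{A.11}$$
The value of $q(0)$ required by the first equation tends to infinity as $g\uparrow\bar g$. For $g$ near $\bar g$, choose $q$ with this value as follows.

- If $\psi'(1)<0$, take $y=1/\rho$ and $q=v^{1/\rho}+(q(0)-f(1/\rho))h^{1/\rho}$.
- If $\psi'(1)\ge0$, take $q=v^y$, where $y<1/\rho$ solves $f(y)=q(0)$. This is possible because $f(1/\rho)=\infty$, and these prices are bubbleless.

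In both cases, the left side of the second equation in (A.11) is finite and continuous in $g$, because $\mu^g\le aH\mu$. It is at least $(1-\beta)\iota q(0)$, which tends to infinity as $g\uparrow\bar g$. By the intermediate value theorem, it takes every sufficiently large value $A$. Choosing $\delta_0$ small enough for all four steps completes the proof. ∎
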